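# Which graphs are rigid in $\ell_q^4$?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitson and Power conjectured that a graph is independent in $\ell_q^d$, where $q\in(1,\infty)$ and $q\ne2$, exactly when it is $(d,d)$-sparse. We prove this for $d\le 4$ and every exponent except $q=3$, and so in particular for every even exponent. For the same exponents and every $d$, we prove it for graphs whose vertices of degree greater than $d+3$ induce a forest. This extends a theorem of Dewar, Kitson and Nixon on graphs of maximum degree at most $d+2$. The main step shows that the bars at a vertex of degree at most $\min\{d+3,2d-1\}$ are as effective as constraints with independent generic directions.

## 1. Introduction

Counting bars and joints decides generic rigidity in the Euclidean plane, but not in Euclidean $3$-space, where rigid pieces can rotate about a common hinge. In $\ell_q^d$ with $q\neq2$ there are no continuous rotations, so one may hope that counting suffices in every dimension. Kitson and Power [5] proved this for $d=2$ and conjectured that the graphs rigid in $\ell_q^d$ are those containing $d$ edge-disjoint spanning trees.

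Dewar, Kitson and Nixon [3] confirmed the conjecture for graphs on at most $2d$ vertices, for triangulations of the projective plane when $d=3$, and for connected graphs of minimum degree at most $d+1$ and maximum degree at most $d+2$. For even $q$ the conjecture is a statement about secant varieties [2, 9]. It says that the algebraic matroid of a certain secant variety is a matroid union, a property which fails for many varieties [6]. Sugiyama and Tanigawa [9] used this viewpoint to study global rigidity, and they record the conjecture as open beyond the plane.

Our first result proves the conjecture for $d\le4$ (Theorem 2.2). Our second raises the degree bound in [3] to $d+3$ and permits a forest of vertices of arbitrary degree (Theorem 2.3). For $d\geq3$ the degree hypothesis of [3] excludes every minimally rigid graph with an edge. Ours admits many, such as $K_{d+1,d^2}$.

Both results cover every admissible exponent except $q=3$. Non-integer exponents are elementary, and the work lies in the integers $q\geq4$. We do not settle the conjecture in general, and Remark 5.3 identifies a limit of the method.

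Section 2 introduces free edges, which allow us to use Tay's inductive construction for body-bar frameworks [10]. Section 3 reduces the problem to one about the motions of the neighbours of a deleted vertex. Clinch, Jackson and Tanigawa [1] studied such motions at vertices of degree five in the cofactor matroid. In Section 4 we solve the local problem by sending the vertex to infinity one coordinate at a time, using the symmetry between coordinates together with Rado's theorem [8]. Section 5 completes the proofs.

## 2. Rigidity in $\ell_q^d$

### 2.1. The rigidity matrix

Let $G=(V,E)$ be a finite simple graph and let $p:V\to\mathbb R^d$. Up to row scaling, the rigidity matrix of $(G,p)$ in $\ell_q^d$ has the entry
$$\operatorname{sgn}(p_{u,i}-p_{v,i})\,|p_{u,i}-p_{v,i}|^{q-1}$$
in row $uv$ and column $(u,i)$, and zeros in the columns of vertices other than $u$ and $v$. The graph is *independent* in $\ell_q^d$ if the rows are independent for some $p$. For $q\neq 2$, it is *rigid* if the rank is $d|V|-d$ for some $p$ (see [3, 5]).

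### 2.2. The sparsity conjecture

A loopless multigraph is *$(d,d)$-sparse* if every non-empty subgraph $(V',E')$ has $|E'|\le d|V'|-d$. It is *$(d,d)$-tight* if in addition $|E|=d|V|-d$. By Nash-Williams' theorem [7], it is $(d,d)$-sparse exactly when its edges can be partitioned into $d$ forests.

**Conjecture 2.1** ([3, 5]). *Let $q\in(1,\infty)$, $q\ne2$. A graph is independent in $\ell_q^d$ if and only if it is $(d,d)$-sparse.*

Sparsity is necessary because translations lie in the kernel of the rigidity matrix of every subgraph. We prove the following.

**Theorem 2.2.** *Let $d\le4$ and $q\in(1,\infty)\setminus\{2,3\}$. A graph is independent in $\ell_q^d$ if and only if it is $(d,d)$-sparse. Consequently, it is rigid in $\ell_q^d$ if and only if it contains $d$ edge-disjoint spanning trees.*

**Theorem 2.3.** *Let $d\geq1$ and $q\in(1,\infty)\setminus\{2,3\}$. Suppose the vertices of $G$ of degree greater than $d+3$ induce a forest. Then $G$ is independent in $\ell_q^d$ if and only if it is $(d,d)$-sparse.*

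### 2.3. Free edges

Order $V$, and consider the open set of placements in which every coordinate strictly decreases along this order. For $e=uv$ with $u<v$, the row of $e$ has a vector $w_e$ in the columns of $u$ and $-w_e$ in those of $v$, where $w_{e,i}=(p_{u,i}-p_{v,i})^{q-1}$.

Suppose $G$ is $(d,d)$-sparse. If the $w_{e,i}$ are replaced by indeterminates, the rows are independent: specialise $w_e$ to the $i$th unit vector on the $i$th forest.

For completeness we dispose of non-integer $q$. Take a maximal minor which is non-zero as a polynomial in the $w_{e,i}$. It has degree at most one in each of them. Suppose it vanishes on our open set. Analytic continuation around the complex hyperplane $p_{u,i}=p_{v,i}$ multiplies $w_{e,i}$ by $\exp(2\pi\sqrt{-1}\,q)\ne1$ and fixes the other entries. Hence each monomial of the minor vanishes separately, which is absurd.

From now on $q\geq4$ is an integer and $m=q-1\geq3$.

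A *mixed graph* is a loopless multigraph whose edges are divided into *bars* and *free edges*, with no two bars parallel. Its matrix has the form above. For a bar we take $w_{e,i}=(p_{u,i}-p_{v,i})^m$, with the $p_{u,i}$ indeterminates. For a free edge the $w_{e,i}$ are further indeterminates. A mixed graph is *independent* if its rows are independent. A simple graph which is independent when all its edges are bars is independent in $\ell_q^d$.

**Theorem 2.4.** *Let $v$ be a vertex of a mixed graph $G$, of degree at most $\min\{d+3,2d-1\}$. If $G$ becomes independent when all edges at $v$ are made free, then $G$ is independent.*

## 3. Motions at a vertex

### 3.1. The local problem

Let $K$ be a field of characteristic zero, and let $Y=K^k$ with entrywise multiplication and identity $\mathbf1$. For $J\subseteq[k]$, let $Y_J$ be the space of vectors supported in $J$.

Let $x_1,\dots,x_d\in Y$ have algebraically independent entries over $\mathbb Q$. Suppose $S_d$ acts on $K$ by automorphisms, and hence entrywise on $Y$, with $\pi x_i=x_{\pi(i)}$. A subspace of $Y^d$ is *symmetric* if it is preserved by all the maps $(\phi_i)_i\mapsto(\pi\phi_{\pi^{-1}(i)})_i$.

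Put $\mathcal C=(K\mathbf1)^d$. For vectors $w_1,\dots,w_d$ over an extension of $K$, put $M_w\phi=\sum_iw_i\phi_i$.

**Proposition 3.1.** *Let $k=d+s$ with $1\le s\le\min\{3,d-1\}$, and let $\mathcal F\supseteq\mathcal C$ be a symmetric subspace of $Y^d$ of dimension $k$. Suppose $M_w:\mathcal F\to Y$ is invertible when the entries of the $w_i$ are indeterminates. Then it is invertible for*
$$w_i=(t_i\mathbf1-x_i)^m,$$
*where $t_1,\dots,t_d$ are indeterminates.*

*Proof of Theorem 2.4, assuming Proposition 3.1.* Let $e_1,\dots,e_k$ be the edges at $v$, with other ends $u_1,\dots,u_k$, and put $t_i=p_{v,i}$. If $e_j$ is a bar, put $x_{i,j}=p_{u_j,i}$. If it is free, let $x_{i,j}$ be a new indeterminate and specialise $w_{e_j,i}$ to $(t_i-x_{i,j})^m$. It suffices to prove independence after this specialisation.

Let $H=G-\{e_1,\dots,e_k\}$. Let $K$ be generated by the $x_{i,j}$ and the indeterminates in the matrix of $H$, with $S_d$ permuting the coordinate index. Let $\mathcal F_0\subseteq Y^d$ be the image of the kernel of this matrix under
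$$\psi\mapsto(\psi_{v,i}-\psi_{u_j,i})_{i,j}.$$
It is symmetric, and it contains $\mathcal C$ because $v$ is isolated in $H$.

By hypothesis, $H$ is independent and $M_w:\mathcal F_0\to Y$ is onto for indeterminate $w$. We must show that it is onto for $w_i=(t_i\mathbf1-x_i)^m$. If $k\le d$, it is already onto on $\mathcal C$, since the entries of these vectors are algebraically independent.

If $k>d$, impose on $\mathcal F_0$ a total of $\dim\mathcal F_0-k$ equations of the form
$$\sum_{i}\sum_{j\geq2}y_{i,j}(\phi_{i,j}-\phi_{i,1})=0.$$
Each equation has new indeterminate coefficients, which we adjoin to $K$ and on which $S_d$ acts through $i$. For indeterminate $w$, the kernel of $M_w$ meets $\mathcal C$ trivially. The resulting space $\mathcal F$ therefore satisfies the hypotheses of Proposition 3.1. ∎

For the rest of Sections 3 and 4 we work in the setting of Proposition 3.1, with $w_i=(t_i\mathbf1-x_i)^m$. Note that $k\geq2s+1$. The action of $S_d$ preserves dimensions, products and supports. We write "by symmetry" when we use it to permute the indices in a statement.

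We also use four elementary facts.

- **(M)** Any $k$ or fewer distinct monomials in $x_1,\dots,x_d$ are linearly independent in $Y$. The analogous statement holds on any subset of the $k$ positions.
- **(P)** Suppose the entries in positions $J$ of $n$ of the vectors $x_l$ are algebraic over the field generated by the other vectors $x_i$ and $N$ further elements, called *parameters*. Then $n|J|\le N$.
- **(H)** We have $\dim(\mathcal F\cap Y_J^d)\le|J|$, since $M_w$ maps this space into $Y_J$ and is injective for indeterminate $w$.
- **(L)** Distinct $n$-dimensional subspaces which meet pairwise in dimension $n-1$ either contain a common subspace of dimension $n-1$ or lie in a common subspace of dimension $n+1$.

### 3.2. Leading coefficients

For a subspace $B\subseteq Y$, let $[B]$ be the exterior product of a basis of $B$. Put $P_l=\langle\mathbf1,x_l,\dots,x_l^m\rangle$.

**Lemma 3.2.** *Let $I\subseteq[d]$, and let $B\subseteq Y$ have dimension $k-|I|$ and be invariant under permutations of $I$. If $B+\sum_{l\in I}P_l=Y$, then $[B]\wedge\bigwedge_{l\in I}w_l\neq0$.*

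*Proof.* For $I'\subseteq I$, the number $\dim(B+\sum_{l\in I'}P_l)-\dim B$ depends only on $n=|I'|$. Call it $f(n)$. Submodularity makes $f$ concave. As $f(0)=0$ and $f(|I|)=|I|$, we get $f(n)\geq n$.

Rado's theorem [8] says that sets of vectors have an independent transversal if any $n$ of them span a space of dimension at least $n$. So there are exponents $a_l\le m$ with $[B]\wedge\bigwedge_l x_l^{a_l}\ne0$. Up to a non-zero factor, this is the coefficient of $\prod_l t_l^{m-a_l}$. ∎

Let $B\ni\mathbf1$ be a subspace, let $x,b\in Y$, and put $w=(t\mathbf1-x)^m$. We say that $(x,b)$ *extends* $B$ if the polynomial $[B]\wedge w\wedge wb$ has degree at least $m$ in $t$. This threshold matters because $[B]\wedge w$ has degree less than $m$.

If $(x,b)$ extends $B$, the leading coefficient is decomposable. It represents a subspace $B[x,b]$ of dimension $\dim B+2$, namely the limit of $B+\langle w,wb\rangle$ as $t\to\infty$. This subspace contains $B$, and it contains $x$ and $b$, which are up to scalars the leading coefficients of $w-t^m\mathbf 1$ and $wb$. It depends on $b$ only through $\langle\mathbf1,b\rangle$.

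The coefficient of $t^{2m-1}$ is $-m[B]\wedge x\wedge b$. So if $x$ and $b$ are independent modulo $B$, then $(x,b)$ extends $B$ and $B[x,b]=B+\langle x,b\rangle$.

Put $\mu=2m/(m+1)$, and note that $\mu\neq0,1$.

**Lemma 3.3.** *Suppose $\mathbf 1\in B$, $x\notin B$, and $(x,b)$ does not extend $B$. Then there are $\gamma,\eta,\zeta\in K$ such that $B$ contains*
$$g=b+\mu\gamma x-\eta\mathbf1,\qquad xg-\gamma x^2,\qquad x^2g-\tfrac43\gamma x^3+\zeta x.\tag{1}$$
*If $\tilde B$ satisfies the same hypotheses and $B+\tilde B$ does not contain both $x$ and $x^2$, then $B$ and $\tilde B$ give the same $\gamma$ and $\eta$. In particular, $\gamma$ and $\eta$ are unique.*

*Proof.* Put $\varepsilon=1/t$ and $u=(\mathbf1-\varepsilon x)^m$. Modulo $B$ we have $u=-m\varepsilon(x+O(\varepsilon))$, and by hypothesis $u\wedge ub=O(\varepsilon^{m+1})$.

Choose a functional $\lambda$ on $Y/B$ with $\lambda(x)\neq0$, and put
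$$h=\lambda(ub)/\lambda(u)=c\varepsilon^{-1}+\eta+\eta_1\varepsilon+\cdots.$$
Then $u(b-h\mathbf1)\in\ker\lambda$, and it follows that $u(b-h\mathbf1)=O(\varepsilon^m)$ modulo $B$. Since $m\geq3$, its coefficients of $1,\varepsilon,\varepsilon^2$ lie in $B$. Modulo $\mathbf1$ these are, with $b'=b-\eta\mathbf1$,
$$b'+mcx,\qquad -mxb'-\tbinom m2cx^2,\qquad \tbinom m2x^2b'+\tbinom m3cx^3+m\eta_1x.$$
Setting $\gamma=(m+1)c/2$ gives non-zero multiples of the vectors in (1).

For the second statement, subtract the vectors (1) for $B$ and $\tilde B$. If $\gamma\neq\tilde\gamma$, the first two differences put $x$ and $x^2$ in $B+\tilde B$. If $\gamma=\tilde\gamma$ and $\eta\ne\tilde\eta$, the last two differences do so. ∎

The case $\gamma=0$ will be handled by the next lemma.

**Lemma 3.4.** *Let $B\ni\mathbf1$ have dimension $n\in\{2,3\}$, with $k\geq2n+1$, and let $I\subseteq[d]$ with $|I|\geq n$. For $l\in I$, let $r_l\notin K\mathbf1$ satisfy $r_l,x_lr_l\in B$, and suppose all the $r_l$ have the same support $J$. If $n=3$, assume also one of the following.*

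(i) *$x_l^2r_l\in B+Kx_l$ for all $l\in I$.*

(ii) *$|I|\geq4$, and $x_l^2r_l\in B+\langle x_l,x_i\rangle$ for all distinct $i,l\in I$.*

*Then $|J|<n$.*

*Proof.* Suppose $|J|\geq n$.

First assume that $n=2$ or $J\neq[k]$. Then $B_J=B\cap Y_J$ has dimension at most $2$, so $B_J=\langle r_l,x_lr_l\rangle$ for each $l\in I$. On $J$, any two of the $x_l$ are therefore related by a Möbius transformation, and (P) gives $|J|\le3$. Hence $\mathbf1\notin B_J$, which forces $n=|J|=3$ and $B=K\mathbf1+B_J$. Write
$$x_l^2r_l=y+\alpha\mathbf1+\beta x_l+\beta'x_i,\qquad y\in B_J.$$
Applying (M) outside $J$ gives $\alpha=\beta=\beta'=0$. Then the three independent vectors $r_l,x_lr_l,x_l^2r_l$ lie in $B_J$, a contradiction.

Now assume $n=3$ and $J=[k]$, so $k\geq7$. Fix $l\in I$ and put $x=x_l$, $y=1/r_l$ and $B'=yB$. Then $\mathbf1,x,y\in B'$. Each $x_i$ with $i\in I$ is a ratio of two elements of $B'$, so it is determined by $B'$ and five parameters.

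In case (ii), $B'$ is determined by $x$ and $k-3$ parameters. Applying (P) to three further indices gives $3k\le k+12$, which is false.

In case (i), $x^2+\zeta xy\in B'$ for some $\zeta$. Suppose $l$ can be chosen with $y\notin\langle\mathbf1,x\rangle$, so that $B'=\langle\mathbf1,x,y\rangle$. If $\zeta=0$, then $B'=\langle\mathbf1,x,x^2\rangle$. If $\zeta\ne0$, polynomial division gives $B'=\langle\mathbf1,x,y'\rangle$ with $(x-\beta\mathbf1)y'\in K\mathbf1$ for some $\beta$. Thus $y'$ is a multiple of $1/(x-\beta\mathbf1)$ or of a unit vector. In all these cases $B'$ is determined by $x$ and at most one parameter, so (P) gives $k\le6$.

Otherwise, each $r_l$ is a multiple of some $1/(x_l-\beta_l\mathbf1)$. A linear relation between $\mathbf1$ and three of these vectors determines one $x_l$ from two others and six parameters. Again $k\le6$, a contradiction. ∎

## 4. Vertices of degree at most $d+3$

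We now prove Proposition 3.1. If $\phi^1,\dots,\phi^s$ is a basis of $\mathcal F$ modulo $\mathcal C$, the determinant in question is
$$\Delta=w_1\wedge\dots\wedge w_d\wedge M_w\phi^1\wedge\dots\wedge M_w\phi^s.$$
Let $A_i\ni\mathbf1$ be the projection of $\mathcal F$ to the $i$th factor of $Y^d$. By symmetry these spaces have a common dimension $a+1$, where $1\le a\le s$. As $s\le3$, Lemmas 4.1–4.3 cover all cases.

Symmetry and (H) give the following observation:
$$\text{if }A_1\subseteq K\mathbf1+Y_J,\text{ then }|J|\geq s.\tag{2}$$
When $d\geq4$ we write $\Pi=\langle\mathbf1,x_1,x_2,x_3,x_4\rangle$, a space of dimension $5$.

**Lemma 4.1.** *If $a=s$, then $\Delta\neq0$.*

*Proof.* The coefficient of $t_1^{m(s+1)}$ is a non-zero multiple of $[A_1]\wedge w_2\wedge\dots\wedge w_d$. Since $1+m(d-1)\geq k$, this is non-zero by (M) and Lemma 3.2. ∎

**Lemma 4.2.** *If $a=s-1$, then $\Delta\ne0$.*

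*Proof.* Here $s\in\{2,3\}$ and $\dim A_1=s$. Suppose $\Delta=0$. Since $2+m(d-2)\geq k$, Lemma 3.2 and (M) give the following.

> $(*)$ If $B$ has dimension $s+2$, contains $\mathbf1$ and $x_2$, and is invariant under permutations of $\{3,\dots,d\}$, then $[B]\wedge w_3\wedge\dots\wedge w_d\ne0$.

Up to scaling and addition of elements of $\mathcal C$, there is a unique $\phi^s=(0,b_2,\dots,b_d)\in\mathcal F\setminus\mathcal C$. By symmetry no $b_l$ lies in $K\mathbf1$. The coefficient of $t_1^{ms}$ in $\Delta$ is a non-zero multiple of
$$[A_1]\wedge w_2\wedge\dots\wedge w_d\wedge\sum_{l\geq2}w_lb_l.$$
The terms with $l\geq3$ have degree less than $m$ in $t_2$. So, by $(*)$, the pair $(x_2,b_2)$ does not extend $A_1$.

Also $x_2\notin A_1$, since otherwise $A_1$ would contain $\mathbf1,x_2,\dots,x_d$, whereas $d>s$. Thus Lemma 3.3 applies to $A_1$ and $(x_l,b_l)$ for each $l\geq2$, giving $\gamma_l$ and $g_l$. By symmetry the $\gamma_l$ are all zero or all non-zero.

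*Case 1: the $\gamma_l$ are zero.* The $g_l$ have a common support $J$ by symmetry. Lemma 3.4, with hypothesis (i) when $s=3$, gives $|J|<s$. Hence $Y_J=\langle g_2,x_2g_2\rangle\subseteq A_1$.

The vector $(0,g_2,\dots,g_d)$ and its image under the transposition $(1\,2)$ are independent elements of $\mathcal F\cap Y_J^d$. By (H), $|J|=2$ and $s=3$. Then $A_1=K\mathbf1+Y_J$, contradicting (2).

*Case 2: the $\gamma_l$ are non-zero.* Now $A_1+Kb_2=A_1+Kx_2$. Consider the coefficient of $t_1^{ms-1}t_2^{2m}$ in $\Delta$. The degree in $t_1$ forces us to take the first component of each of $\phi^1,\dots,\phi^{s-1}$. The degree in $t_2$ then forces the factor $\mathbf1\wedge b_2$. So this coefficient is a non-zero multiple of
$$[A_1]\wedge x_1\wedge b_2\wedge w_3\wedge\dots\wedge w_d.$$
By $(*)$ we have $x_1\in A_1+Kx_2$, and by symmetry $x_1\in A_1+Kx_l$ for all $l\geq2$. If $x_1\notin A_1$, the $(s+1)$-dimensional space $A_1+Kx_1$ contains $\mathbf1,x_1,\dots,x_d$, which is impossible. So $x_i\in A_i$ for all $i$, and therefore $g_l\in A_1\cap A_l$.

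Suppose the $g_l$ lie in $K\mathbf1$. By (1), $A_1$ then contains a polynomial of degree two in $x_l$ for each $l=2,\dots,s$. Together with $\mathbf1$ and $x_1$, these are $s+1$ independent vectors by (M), a contradiction.

Thus the distinct spaces $A_i$ meet pairwise in dimension at least $2$, and so $s=3$. The sum $A_1+\dots+A_4$ contains $\Pi$. By (L), these four spaces contain a common two-dimensional space $W\ni\mathbf1$, and $A_1=W+Kx_1$.

For $l=2,3,4$ we have $g_l\in W$ and $\gamma_lx_l^2-g_lx_l\in A_1$. So $x_l$ is algebraic over $x_1$, $W$ and five parameters. Since $W$ is determined by $k-2$ parameters, (P) gives $3k\le k+13$. This contradicts $k\geq7$. ∎

**Lemma 4.3.** *If $s=3$ and $a=1$, then $\Delta\ne0$.*

*Proof.* Here $d\geq4$ and $k\geq7$. Suppose $\Delta=0$, and write $A_l=\langle\mathbf1,b_l\rangle$.

For $\phi\in\mathcal F$ we have $\phi_l\equiv\lambda_l(\phi)b_l$ modulo $\mathbf1$. The functionals $\lambda_l$ span the dual of $\mathcal F/\mathcal C$, so by symmetry any three of them form a basis. We may therefore choose $\phi^1,\phi^2,\phi^3$ with
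$$M_w\phi^i=w_ib_i+\rho_i\qquad(i=1,2,3),$$
where $\rho_i$ does not involve $t_1,t_2,t_3$. If $(x_l,b_l)$ extends $A_i$, write $B_{il}=A_i[x_l,b_l]$.

**Step 1.** *If $B_{12}$ is defined, then $(x_3,b_3)$ does not extend $B_{12}$, and $x_3\notin B_{12}$.*

Suppose $B=B_{12}[x_3,b_3]$ is defined. It has dimension $6$ and contains $\mathbf1,b_1,b_2,b_3,x_2,x_3$. Take the coefficient of $t_1^{2m}$ in $\Delta$, and then the leading coefficients in $t_2$ and $t_3$. The $\rho_i$ do not contribute, and we obtain $[B]\wedge w_4\wedge\dots\wedge w_d=0$.

By Lemma 3.2 and (M), $3+m(d-3)<k$. This forces $m=3$, $d=4$ and $k=7$. Then $P_4\subseteq B$, so
$$b_1,b_2,b_3\in B=P_4+\langle x_2,x_3\rangle.$$
Permuting $\{1,2,3\}$ and intersecting gives $b_1\in P_4$. By symmetry $b_1\in P_3\cap P_4=K\mathbf1$, a contradiction.

If $x_3\in B_{12}$, then also $x_4\in B_{12}$, and so $b_1,b_2\in B_{12}=\langle\mathbf1,x_2,x_3,x_4\rangle$. By symmetry, $b_1$ lies in the span of $\mathbf1$ and any three of $x_1,\dots,x_4$. Again $b_1\in K\mathbf1$, a contradiction. This proves Step 1.

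Thus, whenever $B_{12}$ is defined, Lemma 3.3 applies to $(x_3,b_3)$ and each $B_{il}$ with distinct $i,l\in\{1,2,4\}$. Below, $g$ and $\gamma$ refer to $B_{12}$.

**Step 2.** *Suppose $b_1,b_2,b_3$ are dependent modulo $\mathbf1$.*

We first find a three-dimensional space $B_0$, invariant under $S_4$ and containing $A_1,\dots,A_4$, such that $B_{il}=B_0+Kx_l$ for distinct $i,l\le4$.

If $A_1\neq A_2$, take $B_0=A_1+A_2$. It contains every $A_l$, and by symmetry it contains no $x_l$.

Otherwise every $A_l$ equals $A=\langle\mathbf1,b\rangle$, and no $x_l$ lies in $A$. Suppose $\mathbf1,b,x_2,x_2b$ are dependent. Then some $r_2\in A\setminus K\mathbf1$, unique up to scaling, has $x_2r_2\in A$. Symmetry and Lemma 3.4 show that $r_2$ is supported in one position, contradicting (2).

So these four vectors are independent. The coefficient of $t_l^{2m-2}$ in $[A]\wedge w_l\wedge w_lb$ is $m^2[A]\wedge x_l\wedge x_lb$, and hence
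$$B_{il}=B_l:=\langle\mathbf1,b,x_l,x_lb\rangle.$$
Since $b\in B_2$ and $x_3\notin B_2$, we have $\gamma=0$. Thus $x_3g\in(B_2\cap B_3)\setminus A$. The distinct spaces $B_1,\dots,B_4$ therefore meet pairwise in dimension $3$.

If their sum has dimension $5$, it equals $\Pi$, and so $b\Pi\subseteq\Pi$. Then $\Pi$ is the direct sum of its restrictions to the level sets of $b$. There are at least two level sets and $k\geq7$, so (M) gives $\dim\Pi\geq6$, which is false. By (L), the $B_l$ contain a common three-dimensional space, and this is the required $B_0$.

Now $B_{12}+B_{21}=B_0+\langle x_1,x_2\rangle$ has dimension at most $5$. It cannot contain both $x_3$ and $x_3^2$, since by symmetry it would then contain $\Pi$ as well. Also $B_{12}\cap B_{21}=B_0$, since otherwise all the spaces $B_0+Kx_l$ coincide and contain $\Pi$.

As $b_3\in B_0$, we have $\gamma=0$. Lemma 3.3 now gives
$$g,\ x_3g\in B_0,\qquad x_3^2g\in B_0+\langle x_2,x_3\rangle.$$
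By symmetry, Lemma 3.4 applies with hypothesis (ii). So $g$ has at most two non-zero entries. Since $A_3=\langle\mathbf1,g\rangle$, this contradicts (2).

**Step 3.** *Suppose $b_1,b_2,b_3$ are independent modulo $\mathbf1$.*

By Step 1, the vectors $\mathbf1,b_1,b_2,b_3,x_2,x_3$ are dependent. So, modulo $\mathbf1$, the space $\langle b_1,b_2,b_3\rangle$ meets each of the three coordinate planes of $\langle x_1,x_2,x_3\rangle$ non-trivially. It therefore meets $\langle x_1,x_2,x_3\rangle$ in dimension at least $2$. Writing $U_l=\langle\mathbf1,x_l,b_l\rangle$, we obtain
$$\dim(U_1+U_2+U_3)\le5.$$
The $U_l$ are distinct, because $U_1+\dots+U_4$ contains $\Pi$. This leaves three cases.

*(a) $\dim U_l=2$.* We may take $b_l=x_l$. The leading term of $[A_1]\wedge w_2\wedge w_2x_2$ is
$$\tbinom{m+1}2\,t_2^{2m-2}\,[A_1]\wedge x_2\wedge x_2^2,$$
so $B_{12}=\langle\mathbf1,x_1,x_2,x_2^2\rangle$. From $g\in B_{12}$ we get $\gamma\ne0$ and $g\in K\mathbf1$. Then $x_3g-\gamma x_3^2\in B_{12}$ contradicts (M).

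*(b) $\dim U_l=3$ and $\dim(U_1+U_2)=4$.* By (L), $U_1,\dots,U_4$ contain a common two-dimensional space $W\ni\mathbf1$. By symmetry $W$ contains no $x_l$ and no $b_l$. Hence $B_{il}=W+\langle x_i,x_l\rangle$.

Since $x_4\notin B_{12}$, the spaces $B_{12},B_{14},B_{24}$ intersect in $W$. Their sum has dimension $5$ and contains $\mathbf1,x_1,x_2,x_4$, so it does not contain both $x_3$ and $x_3^2$. By Lemma 3.3, $g$ and $x_3g-\gamma x_3^2$ lie in $W$. Moreover $\gamma\neq0$, because $b_3\notin W$.

Thus $x_3$, and by symmetry each of $x_1,\dots,x_4$, is algebraic over $W$ and four parameters. By (P), $4k\le(k-2)+16$, which is false.

*(c) $\dim U_l=3$ and $\dim(U_1+U_2)=5$.* Then $U_1+U_2$ contains $U_3$ and $U_4$, so it equals $\Pi$. We have $B_{12}=A_1+U_2$ and $B_{21}=A_2+U_1$. These spaces intersect in $A_1+A_2$, and their sum $\Pi$ does not contain $x_3^2$. So $g\in A_1+A_2$ by Lemma 3.3.

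Since $b_3\notin A_1+A_2$, we have $\gamma\ne0$, and so $x_3\in A_1+A_2+A_3$. By symmetry this four-dimensional space also contains $x_1$ and $x_2$. It therefore contains $U_1+U_2$, a contradiction. ∎

This proves Proposition 3.1, and with it Theorem 2.4.

## 5. Dimension four and degree-bounded graphs

We use the following inductive construction.

**Proposition 5.1** ([10]; see also [4]). *Every $(d,d)$-tight multigraph with at least two vertices arises from a smaller one as follows. For some $s$ with $0\le s\le d-1$, subdivide $s$ edges, identify the subdividing vertices as a single new vertex $v$, and add $d-s$ edges from $v$ to old vertices. (When $s=0$, the vertex $v$ is simply added.)*

*Proof of Theorem 2.2.* We show that every $(d,d)$-sparse mixed graph $G$ is independent when $d\le4$. We use induction on the number of vertices, the case of one vertex being trivial. By extending each of $d$ forests to a spanning tree with free edges, we may assume that $G$ is tight.

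Let $v$ and the smaller multigraph $G'$ be as in Proposition 5.1. The edges of $G-v$ keep their types in $G'$, and we declare the other $s$ edges of $G'$ free. By induction $G'$ is independent, so its kernel consists of the translations.

Make all the edges at $v$ free. Specialise the two halves of each subdivided edge $e$ to have the vector $w_e$. A kernel vector of the resulting matrix restricts to one of $G'$, so after subtracting a translation it vanishes away from $v$. The edges at $v$ carry $d$ linearly independent vectors, so it also vanishes at $v$. The rank is therefore $d|V|-d=|E|$.

Finally, $v$ has degree at most $2d-1\le d+3$, so Theorem 2.4 shows that $G$ is independent. The statement about rigidity follows because a graph is rigid exactly when it has an independent spanning subgraph with $d|V|-d$ edges. ∎

*Proof of Theorem 2.3.* By Theorem 2.2 we may assume $d\geq5$, so that $d+3\le2d-1$. Let $G$ be $(d,d)$-sparse. Take the vertices of degree at most $d+3$ one at a time, and make the edges at each of them free. By Theorem 2.4, it suffices to show that the final mixed graph is independent.

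Its bars form a forest, so the entries $w_{e,i}$ of all its edges are algebraically independent. Its rows are therefore independent, as shown in Section 2.3. ∎

Sugiyama and Tanigawa [9] proved, for even $q\geq4$, that a $2$-connected graph which is rigid in $\ell_q^{d+1}$ is globally rigid in $\ell_q^d$ at every generic placement. Theorem 2.2 makes this a combinatorial criterion in dimension three.

**Corollary 5.2.** *Let $q\geq4$ be even. Every $2$-connected graph with four edge-disjoint spanning trees is globally rigid in $\ell_q^3$ at every generic placement.*

**Remark 5.3.** The analogue of Proposition 3.1 fails for $s=q+1$ and $d>s$. Choose $J$ with $|J|=s=m+2$. Let $b_i\in Y_J$ be a non-zero vector orthogonal to $P_i$; it is non-zero throughout $J$. Let $\mathcal F$ be the sum of $\mathcal C$ and a generic $s$-dimensional subspace of $Kb_1\oplus\dots\oplus Kb_d$.

For indeterminate $w$, the map $M_w$ is invertible on $\mathcal F$. For $w_i=(t_i\mathbf1-x_i)^m$, it sends the $s$-dimensional subspace into the hyperplane of $Y_J$ on which the entries sum to zero, so it is singular.

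This is not a counterexample to Conjecture 2.1, since $\mathcal F$ need not come from a graph. It shows that a proof for $q=4$ and $d\geq6$ along these lines must use more about the motions of $G-v$ than their symmetry. The present paper leaves open the exponent $q=3$ when $d\geq3$, and general graphs for integer exponents when $d\geq5$.
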